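\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\shO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Maximally Tangent Curves in Positive Characteristic]
{Maximally Tangent Curves are Singular and Abundant in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E$ be a smooth plane cubic over an algebraically closed field $k$ of characteristic other than $2$ and $3$, and let $U=\PP^2\setminus E$. An \emph{$\AA^1$-curve} is the closure of the image of a nonconstant map $\AA^1\to U$. It meets $E$ at one point $P$, its \emph{contact point}. If its degree is $d$, then the order of $\shO_E(3P)\otimes\shO_E(-1)$ divides $d$. We call $P$ \emph{$d$-primitive} if the order is exactly $d$. Multiple covers and reducible curves cannot occur at such a point, so this is where a virtual count has the best chance of being a count of distinct curves. The remaining issue is whether the curves are immersed when $E$ is general. We show that they need not be, in any characteristic $p\ge5$.

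\begin{theorem}\label{thm-cusps}
Let $k$ have characteristic $p\ge 5$, let $m\ge2$ be prime to $3p$, and put $d=2p(m+1)$. Every $d$-primitive point of $E$ is the contact point of an $\AA^1$-curve of degree $d$ with the following two properties. The derivative of its normalization map vanishes along a divisor of degree $2m-2$ in $\AA^1$, and the curve has a point of multiplicity at least $m$ in $U$.
\end{theorem}

Such primitive points exist on every ordinary cubic, in particular on the generic one. If the normalization $f$ has $f'(z_0)=0$, then $f'(z)/(z-z_0)$ is a first order deformation that keeps the tangency and is not a reparametrization. So these curves are never reduced isolated points of their moduli space.

Over the algebraic closure of a finite field, the curves can also be made to pass through any given points.

\begin{theorem}\label{thm-points}
Let $k=\Fbar$ with $p\ge5$. For every smooth cubic $E$, every finite subset of $U(k)$ lies on a single $\AA^1$-curve. The same holds for the complement of any smooth anticanonical curve in $\PP^1\times\PP^1$.
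\end{theorem}

By contrast, over $\CC$ a very general point of $U$ lies on no $\AA^1$-curve.

The complex counts were studied by Takahashi \cite{Ta01}, who predicted that they agree, up to an explicit factor, with the local invariants of $\PP^2$. The version summed over all contact points was extended to all smooth nef divisors by van Garrel, Graber and Ruddat \cite{GGR19}. The version at a single primitive point was proved by Bousseau \cite{Bo23}; see also \cite{CGKT21} for del Pezzo surfaces. These counts carry multiplicities. The corresponding multiplicities on a general complex K3 surface equal one, by Chen's theorem that rational curves in the primitive class are nodal \cite{Ch02}. As far as we know, the analogous statement for a general complex cubic is open.

The closest precedent for Theorem~\ref{thm-points} is the work of Bogomolov and Tschinkel on Kummer surfaces over finite fields \cite{BT05}. We use their idea of covering a group by the multiples of a curve, in the form proved by Poonen \cite{Po05}.

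No group is visible on $U$. We find one on the complement of an anticanonical curve in a quadric, and then map that surface to $U$. For nonisomorphic line bundles $A,A'$ of degree two on $E$, embed $E$ in $|A|\times|A'|=\PP^1\times\PP^1$ by sending a point to the two divisors containing it. Write $Q(A,A')$ for the complement, which parametrizes pairs of disjoint divisors. We say that a map $f$ from $\PP^1$ to a surface containing $E$ has \emph{contact $w$ at $P$} if $f^*E=w\cdot\infty$ and $f(\infty)=P$. The next result also holds in characteristic zero.

\begin{theorem}\label{thm-transfer}
Let $m,n\ge1$ and $m'\ge0$, with $m$ prime to $3n$. Put $w=2(m+m')$ and $d=nw$, and let $P$ be $d$-primitive. Then there are $A,A'$ with $A^{m'}\otimes A'^m\cong\shO_E(wP)$ and $A'\otimes A^{-1}$ of order $3n$, and a morphism
$$\Psi:Q(A,A')\longrightarrow U$$
with the following properties.
\begin{enumerate}
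\item If $f$ has contact $w$ at $P$, then $\Psi\circ f$ is the normalization of an $\AA^1$-curve of degree $d$ with contact point $P$.
\item If $n$ is invertible in $k$, then $\Psi$ is \'etale.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-complex}
Let $k=\CC$. Suppose that, for each $d$ and a general cubic, all $\AA^1$-curves of degree $d$ at $d$-primitive points are immersed. Then the $\AA^1$-curves of any fixed coprime bidegree in the complement of a general anticanonical curve in $\PP^1\times\PP^1$ are immersed there.
\end{corollary}

We do not settle the complex question. In characteristic zero we obtain only this reduction, and the results of this note are narrower in scope than the log-local correspondence.

The map $\Psi$ is built from two known ideas. Raising to a power along a fibration by tori is the Chebyshev construction behind the \'etale endomorphisms of Dubouloz and Palka \cite{DP18}, and the relation between sections of such fibrations and torsion divisors is central to Koll\'ar's Pell surfaces \cite{Ko20}. Passing through a cyclic cubic surface and removing lines from it goes back to Miyanishi \cite{Mi85}.

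We expect Theorem~\ref{thm-points} to extend as follows.

\begin{conjecture}
Over $\Fbar$, every finite subset of the complement of a smooth anticanonical curve in a del Pezzo surface lies on an $\AA^1$-curve.
\end{conjecture}

Each such complement contains, as a dense open set, one of the surfaces in Theorem~\ref{thm-points}. For $p\ge5$ the conjecture therefore holds for the finite subsets of that open set.

\section{Deducing the main results from two maps}

We first state the properties of the two maps that make up $\Psi$. We omit tensor signs for line bundles on $E$. The pencil $|A|$ has four nonreduced members. The fibers of $Q(A,A')\to|A|$ over them are affine lines, and we call them \emph{additive}. The other fibers are isomorphic to $\GG_m$.

\subsection{The two maps}

\begin{proposition}\label{prop-mult}
Let $M\in\Pic^0(E)$ and $n\ge1$ with $M^n$ nontrivial. There is a morphism
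$$\mu_n:Q(A,AM)\longrightarrow Q(A,AM^n)$$
over $|A|$ with the following properties.
\begin{enumerate}
\item If $n$ is invertible in $k$, then $\mu_n$ is \'etale and surjective. It is bijective on the additive fibers and $n$-to-one on the others.
\item If $n=0$ in $k$, then $d\mu_n$ kills the tangent lines to the fibers, and each additive fiber is contracted to a point.
\item If $f$ has contact $w$ at $P$ and $2P\notin|A|$, then $\mu_n\circ f$ has contact $nw$ at $P$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop-plane}
For any two distinct flexes $o,o'$ of $E$, there is an \'etale morphism
$$\psi:Q(\shO_E(2o),\shO_E(2o'))\longrightarrow U.$$
If $f$ has contact $w$ at a point $P$ that is not a flex, then $\psi\circ f$ has degree $w$ and contact $3w$ at $P$. For a suitable pair of flexes, $\psi$ can be chosen to be surjective.
\end{proposition}

These are proved in \S\ref{sec-mult} and \S\ref{sec-plane}. We also need two sources of curves on the quadric, which are constructed in \S\ref{sec-mult} and \S\ref{sec-points}.

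\begin{lemma}\label{lem-section}
Suppose that $AA'^m\cong\shO_E((2m+2)P)$ with $m\ge0$, and that $2P\notin|A'|$. Then $|A|\times|A'|\to|A'|$ has a section with contact $2m+2$ at $P$. Its degree over $|A|$ is $m$.
\end{lemma}

\begin{proposition}\label{prop-quadric}
If $k=\Fbar$, then every finite subset of $Q(A,A')$ lies in the image of a nonconstant map $\AA^1\to Q(A,A')$.
\end{proposition}

\subsection{Applying the maps}

\begin{proof}[Proof of Theorem~\ref{thm-transfer}]
Take a flex $o$ as the origin of $E$, and identify $E$ with $\Pic^0(E)$. The point $3P$ has order $d$. If $3$ divides $d$, then $P$ has order $3d$. Otherwise its order is $d$ or $3d$, and in the first case it becomes $3d$ when we replace $o$ by any other flex. So we may assume that $P$ has order $3d$.

Now $wP$ has order $3n$. As $m$ is prime to $3n$, the cyclic group it generates has a generator $M$ with $M^m\cong\shO_E(wP-wo)$. Put $A=\shO_E(2o)$ and $A'=AM$. Then $A^{m'}A'^m\cong\shO_E(wP)$. Since $M^n$ has order three, $AM^n\cong\shO_E(2o')$ for a flex $o'\ne o$. Define
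$$\Psi:\ Q(A,AM)\stackrel{\mu_n}{\longrightarrow}Q(\shO_E(2o),\shO_E(2o'))\stackrel{\psi}{\longrightarrow}U.$$
Part (2) is immediate.

The order of $P$ is at least six, so $P$ is not a flex and $2P\notin|A|$. By the two propositions, $\Psi\circ f$ has degree $d$ and contact $3d$ at $P$. Its image is an $\AA^1$-curve of some degree $d'$ dividing $d$, and it cuts out the divisor $3d'P$ on $E$. Since $P$ is $d$-primitive, $d'=d$. Thus $\Psi\circ f$ is birational onto its image, which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cusps}]
Apply the preceding construction with $m'=1$ and $n=p$. If $2P$ belonged to $|A'|$, then $2P=M$ in the group law, and $P$ would have order at most $6p$. Its order is $6p(m+1)$, so Lemma~\ref{lem-section} gives a section $f$ with contact $2m+2$ at $P$. By Theorem~\ref{thm-transfer}, $\Psi\circ f$ is the normalization of an $\AA^1$-curve of degree $d$.

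Let $t:\PP^1\to|A|$ be the first coordinate of $f$. Its degree $m$ is prime to $p$, so it is separable and its ramification divisor has degree $2m-2$. The image of $f$ is smooth and tangent to $E$ at $P$, and $E\to|A|$ is unramified at $P$. Hence $t$ is unramified at $\infty$, and the whole ramification divisor lies in $\AA^1$. By Proposition~\ref{prop-mult}(2), the derivative of $\mu_p\circ f$ factors through the derivative of $t$. The derivative of $\Psi\circ f$ therefore vanishes along that divisor.

Finally, let $\delta\in|A|$ be nonreduced. The subscheme $t^{-1}(\delta)$ has length $m$ and does not contain $\infty$. It is mapped by $f$ into an additive fiber, and hence by $\Psi\circ f$ to a reduced point. The curve has multiplicity at least $m$ at that point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-points}]
The statement for the quadric is Proposition~\ref{prop-quadric}. For the plane, choose $\psi$ surjective, lift the given points, and pass a map from $\AA^1$ through the lifts. Its composite with $\psi$ is nonconstant because $\psi$ is \'etale.
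\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-complex}]
Let $m$ and $m'$ be the degrees over $|A|$ and $|A'|$. After exchanging the rulings if necessary, $m$ is prime to $3$. A contact point $P$ satisfies $A^{m'}A'^m\cong\shO_E(wP)$. Since $m$ and $m'$ are coprime, this means that
$$A\cong\shO_E(2P)R^{-m},\qquad A'\cong\shO_E(2P)R^{m'}$$
for a unique $R\in\Pic^0(E)$. So the data $(E,P,A,A')$ form an irreducible family of dimension two. The data admitting a curve that is not immersed form a constructible subset of it.

For each $n$ prime to $m$ and a general $E$, Theorem~\ref{thm-transfer} supplies such data with $A'A^{-1}$ of order $3n$. They lie outside the constructible subset, because a zero of the derivative of $f$ is a zero of the derivative of $\Psi\circ f$. As $n$ varies, these data fill dense subsets of infinitely many curves in the family, so they are Zariski dense. The constructible subset thus has dimension at most one. It cannot dominate the two-dimensional family of anticanonical curves in the quadric.
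\end{proof}

\section{Multiplying along a ruling}\label{sec-mult}

Let $\pi:E\to|A|$ be the double cover whose fiber over $\delta$ is the divisor $\delta$. Let $M$ be a nontrivial line bundle of degree zero. It has no cohomology, so $\pi_*M\cong\shO(-1)^{\oplus2}$. Consequently
$$H^0(E,AM)\otimes\shO\longrightarrow\pi_*(AM)$$
is an isomorphism. This identifies $|A|\times|AM|$ with the bundle of lines in $\pi_*M$. Explicitly, the pair $(\delta,[s])$ corresponds to the line in $H^0(\delta,M)$ spanned by $s|_\delta$. Here $A=\pi^*\shO(1)$ is trivialized on $\delta$ by pulling back a generator of the fiber of $\shO(1)$.

The divisor of $s$ misses $\delta$ exactly when $s|_\delta$ is a generator. We obtain
\begin{equation}\label{eq-torsor}
Q(A,AM)=\{(\delta,[v])\ :\ \delta\in|A|,\ v\text{ generates }M|_\delta\},
\end{equation}
where $[v]$ denotes $v$ up to a scalar. This is a torsor under the smooth commutative group scheme $T=\pi_*\GG_m/\GG_m$ over $|A|$. The fiber of $T$ is $\GG_m$ when $\delta$ is reduced and $\GG_a$ otherwise.

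\begin{proof}[Proof of Proposition~\ref{prop-mult}]
Using \eqref{eq-torsor}, set
$$\mu_n(\delta,[v])=(\delta,[v^{\otimes n}]).$$
A local section of the source and its image trivialize the two torsors, and $\mu_n$ then becomes the $n$-th power map of $T$. Its differential along the fibers is multiplication by $n$. Parts (1) and (2) now follow from the description of the fibers of $T$.

For (3), note that $\pi$ splits \'etale locally near $\pi(P)$. Write $v=(v_1,v_2)$ in local trivializations of $M$ on the two sheets, with $v_1$ on the sheet through $P$. Then $v_1/v_2$ is a fiber coordinate near $P$ and a local equation of $E$. The map $\mu_n$ raises this coordinate to the $n$-th power. It therefore extends over $P$, fixes $P$, and pulls $E$ back to $nE$ near $P$.
\end{proof}

The same description produces curves. Let $t:\PP^1\to|A|$ be nonconstant and unramified over the four branch points of $\pi$. Put $C=\PP^1\times_{|A|}E$, with projections $\tau:C\to\PP^1$ and $\varphi:C\to E$. The curve $C$ is smooth. It is connected because the double cover $\tau$ is ramified.

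\begin{lemma}\label{lem-lift}
Let $R\in C$ be a point at which $\tau$ is unramified, and let $c>0$. Suppose that $s$ is a section of $\varphi^*M\otimes\tau^*\shO(c)$ with divisor $2cR$. Then
$$f(z)=\big(t(z),[s|_{\tau^{-1}(z)}]\big)$$
defines a morphism $\PP^1\to|A|\times|AM|$. In a coordinate with $\tau(R)=\infty$, it has contact $2c$ at $\varphi(R)$.
\end{lemma}

\begin{proof}
The section $s$ does not vanish identically on any fiber of $\tau$. So it defines a line subbundle $\shO(-c)\subset\tau_*\varphi^*M=t^*\pi_*M$, and hence the morphism $f$. Away from $\tau(R)$ it is a generator on each fiber, so $f$ avoids $E$ there. At $\tau(R)$ the equation $v_1/v_2$ of $E$ vanishes to order $2c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-section}]
Apply Lemma~\ref{lem-lift} to the second ruling, with $t$ the identity of $|A'|$, $M=AA'^{-1}$ and $c=m+1$. The resulting section has intersection number $2m+2$ with the curve $E$ of bidegree $(2,2)$. Its degree over $|A|$ is therefore $m$.
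\end{proof}

\section{Comparing the quadric and the plane}\label{sec-plane}

Let $F(x,y,z)$ be an equation of $E$, and consider the smooth cubic surface
$$S=\{u^3=F(x,y,z)\}\subset\PP^3.$$
Its hyperplane section $u=0$ is $E$, and the projection $S\setminus E\to U$ is finite \'etale of degree three. Over each of the nine flex tangents lie three lines of $S$, which meet at the flex. These are all $27$ lines. The three lines over a flex tangent form a plane section, and a line of $S$ through a different flex meets exactly one of them.

\begin{proof}[Proof of Proposition~\ref{prop-plane}]
By the last remark, there are skew lines $\ell\ni o$ and $\ell'\ni o'$ on $S$. The pencils of planes through them define the classical birational morphism $S\to\PP^1\times\PP^1$. It contracts the five pairwise disjoint lines that meet both $\ell$ and $\ell'$, which we call the transversals. On $E$ the two pencils cut out the moving linear systems $|\shO_E(1)(-o)|=|2o|$ and $|2o'|$. Every transversal meets $E$, at a flex, and so it is contracted to a point of the image of $E$. Hence
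$$Q(\shO_E(2o),\shO_E(2o'))\cong S\setminus\big(E\cup\text{the five transversals}\big).$$
Let $\psi$ be the projection of this open set to $U$. It is \'etale.

If $f$ has contact $w$ at a point $P$ that is not a flex, then so does its lift to $S$. Since $E$ is a hyperplane section, the lift has degree $w$. The same holds for its projection to $\PP^2$, which therefore has contact $3w$ at $P$.

It remains to arrange surjectivity. Suppose that $q\in U$ is not in the image. Its three preimages lie on transversals. Each line of $S$ projects injectively, so these are three different transversals. They are disjoint, so they lie over three different flex tangents through $q$. Choose coordinates with $q=(1:0:0)$ and complete the cube, so that
$$F=x^3+a(y,z)x+b(y,z).$$
A line through $q$ is a flex tangent exactly when $a$ and $b$ both vanish on it. The quadratic form $a$ thus has three distinct zeros and must be zero. As $E$ is smooth, $b$ has distinct roots, and $E$ is the Fermat cubic. For every other cubic, then, $\psi$ is already surjective.

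Now let $F=x^3+y^3+z^3$, let $\zeta$ be a primitive cube root of unity, and take
$$\ell=\{x+y=0,\ u=z\},\qquad \ell'=\{x+z=0,\ y=\zeta u\}.$$
These lines are skew. The flex tangents are the components of $(x^3+y^3)(y^3+z^3)(z^3+x^3)=0$. Since the characteristic is not two, the only points on three of them are the coordinate points. We check that none of these has all its preimages on transversals.

The lines of $S$ through the preimages of $(0:0:1)$ are
$$\ell_{ij}=\{x+\zeta^iy=0,\ u=\zeta^jz\},\qquad i,j\in\mathbb Z/3.$$
Two of them meet exactly when they share an index, and $\ell=\ell_{00}$. So a transversal among them has $i=0$ or $j=0$, and at most two such lines are disjoint. The same argument with $\ell'$ applies to $(0:1:0)$.

The lines through the preimages of $(1:0:0)$ are $\{y+\zeta^iz=0,\ u=\zeta^jx\}$. Such a line meets $\ell$ when $i+j=0$, and it meets $\ell'$ when $i=j+1$. Only one of them is a transversal. Thus $\psi$ is surjective for this choice.
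\end{proof}

\section{Passing a curve through given points}\label{sec-points}

In this section $k=\Fbar$. We use the following result.

\begin{theorem}[Poonen \cite{Po05}]\label{thm-poonen}
Let $G$ be a semiabelian variety over $k$, and let $X\subset G$ be an irreducible closed subvariety such that the differences of points of $X$ generate $G$. Then $G(k)=\bigcup_{c\ge1}cX(k)$.
\end{theorem}

If $\dim G>0$, the conclusion still holds after removing finitely many points from $X$. Indeed, every element of $G(k)$ has finite order. Given $g$, choose $g'$ whose order is a prime dividing neither the order of $g$ nor the order of any removed point. Write $g+g'$ as a multiple of a point $x\in X(k)$. Then $x$ is not a removed point, and $g$ is a multiple of $g+g'$, hence of $x$.

\begin{lemma}\label{lem-multiplicative}
Let $x_1,\dots,x_r\in Q(A,AM)$, with none of them on an additive fiber over $|A|$. Then they lie in the image of a nonconstant map from $\AA^1$.
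\end{lemma}

\begin{proof}
Write $x_i=(\delta_i,[v_i])$ as in \eqref{eq-torsor}. Choose a separable map $t:\PP^1\to|A|$ of degree at least $r$ that is unramified over the $\delta_i$ and over the branch points of $\pi$. Pick distinct points $z_i$ with $t(z_i)=\delta_i$, and form $C$, $\tau$ and $\varphi$ as in \S\ref{sec-mult}.

Let $C'$ be the nodal curve obtained from $C$ by identifying the two points over each $z_i$. The map $\tau$ descends to $C'$. The group $G=\Pic^0(C')$ is semiabelian. Its points are line bundles of degree zero on $C$ together with a generator, up to a scalar, on each $\tau^{-1}(z_i)$. In particular, $\varphi^*M$ and the $[v_i]$ define a point $M'\in G$.

Let $X$ be the closure of the set of line bundles
$$\shO_{C'}(2R)\otimes\tau^*\shO(-1),$$
where $R$ runs over the smooth points of $C'$. Their differences generate $2G=G$. By Theorem~\ref{thm-poonen} and the observation after it, there are $c>0$ and a smooth point $R\in C'$, at which $\tau$ is unramified, such that
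$$M'\otimes\tau^*\shO(c)\cong\shO_{C'}(2cR).$$
The canonical section of the right hand side gives a section $s$ of $\varphi^*M\otimes\tau^*\shO(c)$ on $C$ with divisor $2cR$. Since $s$ descends to $C'$ and is nonzero at the nodes, its restriction to $\tau^{-1}(z_i)$ is proportional to $v_i$. The map $f$ of Lemma~\ref{lem-lift} therefore satisfies $f(z_i)=x_i$.
\end{proof}

A point on an additive fiber would give $C'$ a cusp, and $G$ would no longer be semiabelian. We avoid this by lifting along the other ruling.

\begin{lemma}\label{lem-additive}
Let $\Sigma\subset Q(A,A')$ be finite. There are an integer $n$ prime to $p$ and a line bundle $M$ with $M^n\cong AA'^{-1}$ such that, under the map over $|A'|$
$$\mu_n:Q(A'M,A')\longrightarrow Q(A,A'),$$
every point of $\Sigma$ has a preimage outside the additive fibers over $|A'M|$.
\end{lemma}

\begin{proof}
Let $x\in\Sigma$ lie over $\delta'\in|A'|$. If $\delta'$ is reduced, then $x$ has $n$ preimages, and they have distinct images in $|A'M|$. For $n\ge5$, one of them avoids the four additive fibers, whatever $M$ is.

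Suppose that $\delta'=2y$. Let $E'$ be the cuspidal curve obtained by pinching the subscheme $2y$ to a point, and put $G=\Pic^0(E')$. This group is an extension of $\Pic^0(E)$ by $\GG_a$. Its points are line bundles of degree zero on $E$ with a generator on $2y$ up to a scalar. By \eqref{eq-torsor}, we may regard $x$ and its unique preimage as points of $G$, and $\mu_n$ as multiplication by $n$.

The map $E\to|A'|$ descends to $\pi':E'\to|A'|$. For $P\ne y$, put
$$\gamma(P)=\shO_{E'}(2P)\otimes\pi'^*\shO(-1)\in G.$$
If $2P\in|A'M|$, this is the point of $G$ corresponding to $(2P,\delta')$. So the preimage of $x$ lies on an additive fiber over $|A'M|$ only if
\begin{equation}\label{eq-bad}
A'M\cong\shO_E(2P)\quad\text{and}\quad n\gamma(P)=x
\end{equation}
for some $P\ne y$.

Multiplication by $p$ kills $\GG_a$ and is surjective on $\Pic^0(E)$. Hence $G/pG$ is a one-dimensional group killed by $p$. Let $\rho$ be the quotient map. The differences of the $\gamma(P)$ generate $2G=G$, so $\rho\circ\gamma$ is nonconstant and has finite fibers. For $n$ prime to $p$, the second condition in \eqref{eq-bad} puts $\rho(\gamma(P))$ in the finite group generated by $\rho(x)$. Thus $P$ belongs to a finite set that does not depend on $n$.

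Taking all $x\in\Sigma$ together, the first condition in \eqref{eq-bad} now excludes only a finite set of line bundles $M$, again independent of $n$. Since $AA'^{-1}$ has $n^2$ distinct $n$-th roots, a suitable $M$ exists for every large $n$ prime to $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-quadric}]
Lift the given points as in Lemma~\ref{lem-additive} and apply Lemma~\ref{lem-multiplicative} to the lifts. Composing with the \'etale map $\mu_n$ gives a nonconstant map from $\AA^1$ through the original points.
\end{proof}

\begin{thebibliography}{CGKT21}

\bibitem[BT05]{BT05} F. Bogomolov, Y. Tschinkel, \emph{Rational curves and points on K3 surfaces}, Amer. J. Math. 127 (2005).

\bibitem[Bo23]{Bo23} P. Bousseau, \emph{A proof of N. Takahashi's conjecture for $(\PP^2,E)$ and a refined sheaves/Gromov--Witten correspondence}, Duke Math. J. 172 (2023).

\bibitem[Ch02]{Ch02} X. Chen, \emph{A simple proof that rational curves on K3 are nodal}, Math. Ann. 324 (2002).

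\bibitem[CGKT21]{CGKT21} J. Choi, M. van Garrel, S. Katz, N. Takahashi, \emph{Log BPS numbers of log Calabi--Yau surfaces}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem[DP18]{DP18} A. Dubouloz, K. Palka, \emph{The Jacobian conjecture fails for pseudo-planes}, Adv. Math. 339 (2018); arXiv:1701.01425.

\bibitem[GGR19]{GGR19} M. van Garrel, T. Graber, H. Ruddat, \emph{Local Gromov--Witten invariants are log invariants}, Adv. Math. 350 (2019).

\bibitem[Ko20]{Ko20} J. Koll\'ar, \emph{Pell surfaces}, Acta Math. Hungar. 160 (2020); arXiv:1906.08818.

\bibitem[Mi85]{Mi85} M. Miyanishi, \emph{\'Etale endomorphisms of algebraic varieties}, Osaka J. Math. 22 (1985), 345--364.

\bibitem[Po05]{Po05} B. Poonen, \emph{Multiples of subvarieties in algebraic groups over finite fields}, Int. Math. Res. Not. 2005, no. 24.

\bibitem[Ta01]{Ta01} N. Takahashi, \emph{Log mirror symmetry and local mirror symmetry}, Comm. Math. Phys. 220 (2001).

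\end{thebibliography}

\end{document}
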